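\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Ar}{\mathcal{A}}
\newcommand{\dist}{\mathsf{d}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Harmonic maps into non-collapsed RCD spaces:\\ partial regularity and discontinuous minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study energy minimizing maps into an arbitrary non-collapsed $\RCD(K,n)$ space. The domain is a Riemannian manifold, or another non-collapsed $\RCD$ space, of any dimension $m\ge 2$. We prove that for every $\alpha<1$ a minimizer is $C^{0,\alpha}$ on a dense open set. Nothing is assumed on the topology of the target, and the image may lie entirely in its singular set. We also show that the theorems of Morrey and of Schoen-Uhlenbeck are false for these targets: there is a compact non-collapsed Ricci limit space which receives a discontinuous energy minimizing map from the two-dimensional disc. These results address the regularity problem raised by Honda and Sire. In the positive part, the nearest point projection of the smooth theory is replaced by a filling theorem at points where the volume ratio is almost constant.
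\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The regularity problem}
An energy minimizing map from an $m$-dimensional manifold to a closed Riemannian manifold is smooth if $m=2$, by Morrey \cite{Mo}. In general it is smooth outside a closed set of codimension at least three, by Schoen-Uhlenbeck \cite{SU}.

For singular targets, most results assume an \emph{upper} curvature bound, which provides convexity. See Korevaar-Schoen \cite{KS} and, for $\RCD$ domains, Gigli \cite{Gi}, Mondino-Semola \cite{MS} and Gennaioli \cite{Ge}. When $m=2$, H\"older continuity was proved by Mese-Zulkowski \cite{MZ} for certain Alexandrov targets, and by Lytchak-Wenger \cite{LW} for proper targets with a local quadratic isoperimetric inequality.

Honda and Sire \cite{HS} began the study of maps into a \emph{non-collapsed $\RCD(K,n)$ space} $(X,\dist,\Ha^n)$. Under a smoothness assumption on the image, they constructed an energy from the heat kernel embedding and identified it with the Korevaar-Schoen energy. They left the regularity of harmonic maps as a problem. It has two main difficulties.
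\begin{enumerate}
\item $X$ has neither a nearest point projection nor convex distance functions, so the usual comparison maps are not available.
\item The image may be contained in the singular set. There $X$ can have locally infinite topological type \cite{Me}, and charts at regular points give no information.
\end{enumerate}
We consider the following questions.
\begin{enumerate}
\item[(Q1)] Does a minimizer with values in $X$ have any regularity?
\item[(Q2)] Do the theorems of Morrey and Schoen-Uhlenbeck hold for $X$, with ``smooth'' replaced by ``continuous''?
\end{enumerate}
Below, ``energy'' means the Korevaar-Schoen energy, which is defined for all Sobolev maps. We always assume $m,n\ge2$.

\subsection{Partial regularity}
Our first main result answers (Q1) for every non-collapsed target.

\begin{theorem}[Partial regularity]\label{main}
Let $X$ be a non-collapsed $\RCD(K,n)$ space. Let $\Omega$ be an open subset of an $m$-dimensional Riemannian manifold or of a non-collapsed $\RCD(K',m)$ space, and let $u\in W^{1,2}_{\rm loc}(\Omega,X)$ be locally energy minimizing. Then for every $\alpha\in(0,1)$ there is a dense open subset of $\Omega$ on which $u$ is locally $C^{0,\alpha}$.
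\end{theorem}

For $\RCD$ domains we use the recent preprint \cite{OA}, which proves that each regular point has a neighborhood bi-Lipschitz to an open subset of $\R^m$. The case of Riemannian domains does not depend on it.

The weakly smooth spaces of \cite{HS} have no singular points. For them the proof gives more.

\begin{corollary}\label{smoothcor}
Suppose in addition that $\Omega$ is Riemannian, $X$ is compact and all points of $X$ are regular. Then $u$ is locally $C^{0,\alpha}$ outside a closed $\Ha^{m-2}$-negligible set.
\end{corollary}

\subsection{Discontinuous minimizers}
Our second main result gives a negative answer to (Q2), even for limits of smooth manifolds. We write $D$ for the open unit disc.

\begin{theorem}[Failure of Morrey's theorem]\label{example}
There are a compact $9$-dimensional non-collapsed Ricci limit space $X$, and a smooth loop $\gamma$ in an open subset of $X$ which is a smooth Riemannian manifold, with the following properties.
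\begin{enumerate}
\item Some $u\in W^{1,2}(D,X)$ minimizes the energy among all maps with trace $\gamma$, is smooth and conformal on $\overline D\setminus\{0\}$, and has no limit at $0$.
\item No minimizer with trace $\gamma$ is continuous on $\overline D$.
\item For $m\ge3$, the map $(z,z')\mapsto u(z)$ minimizes the energy on $D\times(0,1)^{m-2}$. It is discontinuous on a set of codimension two, although $r^{2-m}E(u,B_r)\to0$ at every point of that set.
\end{enumerate}
\end{theorem}

Thus small energy alone does not imply regularity. The cause is the presence of short loops that can only be contracted far away. In dimension two this is the only obstruction.

\begin{corollary}\label{llsc}
Let $X$ be a compact non-collapsed $\RCD$ space. Assume that for some $\Lambda$ and all small $r$, every loop in a ball $B_r(x)$ is contractible in $B_{\Lambda r}(x)$. Then all local minimizers from Riemannian surfaces to $X$ are locally H\"older continuous.
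\end{corollary}

We do not know whether the singular set in Theorem \ref{main} always has measure zero. Collapsed spaces are not treated here.

\subsection{Outline of proofs}
Let $\Theta$ be the volume density of $X$. Given an open set in $\Omega$, we go to a point where $\Theta\circ u$ almost attains its essential supremum. Allard \cite{Al} makes an analogous choice for stationary varifolds. By the Bishop-Gromov inequality, the nearby values of $u$ are then \emph{pinched}: around each of them, $X$ is almost a cone at all small scales.

We prove that a short loop through a pinched point bounds a Sobolev disc of controlled energy (Theorem \ref{fill}). Using Luckhaus's construction \cite{Lu}, we can then cut and paste maps. Pinched points converge under blow-up to the Euclidean factor $\R^k$ of a cone, so we can compare $u$ with an $\R^k$-valued harmonic function. This gives energy decay.

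The proof of Theorem \ref{fill} uses discrete homotopies and their covers \cite{SW,BP}, and Anderson's volume bound for the number of short loops \cite{An}. It also uses Gromov's way of presenting a fundamental group by short loops \cite{Gr}, and the fact that only boundedly many scales are not conical \cite{CN13}. The closest earlier results are the local simple connectivity theorems of Pan-Wei \cite{PW} and Wang \cite{Wa}, which give no area bound, and the filling estimate of Wu-Zhu \cite{WZ} for $4$-manifolds with two-sided Ricci bounds.

For Theorem \ref{example} we start from metrics with a short non-contractible loop, of the type found by Otsu \cite{Ot}. We let the length of the loop vary over a torus. The cheapest way to contract the loop is then to drag it along an infinite spiral.

\subsection{Plan of the paper}
Section \ref{prel} collects known facts and proves a comparison lemma for local covers. Section \ref{secfill} proves the filling theorem and Corollary \ref{llsc}. Section \ref{secreg} proves Theorem \ref{main} and Corollary \ref{smoothcor}. Section \ref{secex}, which is independent of Sections \ref{secfill} and \ref{secreg}, proves Theorem \ref{example}.

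\section{Preliminaries}\label{prel}
\subsection{Non-collapsed $\RCD$ spaces}
After scaling, our targets are non-collapsed $\RCD(-1,n)$ spaces. They are proper and geodesic, and they may have boundary. Let $V(s)$ be the volume of an $s$-ball in the $n$-dimensional model space with Ricci curvature $-1$. Put
\[
\Theta(x,s):=\Ha^n(B_s(x))/V(s),\qquad \Theta(x):=\lim_{s\to0}\Theta(x,s).
\]
When we rescale $X$, we rescale the model too. The set of \emph{pinched points} is
\[
P(\eta,v,r_0):=\{x:\ \Theta(x,r_0)\ge v,\ \Theta(x)\le\Theta(x,r_0)+\eta\}.
\]
We use the following known facts.
\begin{enumerate}
\item[(F1)] \cite{DG18} The function $\Theta(x,s)\le1$ is continuous, and non-increasing in $s$. Pointed sequences with a uniform lower volume bound subconverge to non-collapsed $\RCD$ spaces, and volumes of balls converge. Almost every point is regular, that is, $\Theta=1$ there. Balls of almost maximal volume are almost Euclidean. Outside a set of Hausdorff dimension at most $n-2$, some tangent cone is $\R^n$ or $\R^n_+$.

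\item[(F2)] \cite{DG16} If $X$ is $\RCD(0,n)$ and $s^{-n}\Ha^n(B_s(o))$ is constant on $(0,R]$, then $B_{R/2}(o)$ is isometric to a ball about the tip of a metric cone. If this holds for all $R$, we call $o$ a \emph{vertex}. Two distinct vertices lie on a line. So, by the splitting theorem, a space with a vertex is a product $\R^k\times C$ whose vertices all lie in one slice $\R^k\times\{o\}$.

\item[(F3)] \cite{De} Geodesics do not branch. Almost every pair of points is joined by a geodesic consisting of regular points.

\item[(F4)] \cite{CC,KM}, \cite[Th.1.2]{BNS} There is $\delta=\delta(n)>0$ such that $B_{\delta s}(x)$ is contractible in $B_s(x)$ whenever $s\le\delta$ and $B_s(x)$ is $\delta s$-close to the $s$-ball about $0$ in $\R^n$ or $\R^n_+$.

\item[(F5)] For each $\sigma>0$ there is $\epsilon>0$ with the following property. Let $s\le\epsilon$, $\Theta(y,s)\ge1-\epsilon$, $\dist(y,z)\le\epsilon s$ and $\rho\le\epsilon s$. Then there are a compact set $F\subset B_\rho(0)\subset\R^n$ with $|B_\rho(0)\setminus F|\le\sigma\rho^n$, and a $(1+\sigma)$-bi-Lipschitz map $\phi:F\to X$. Each point of $B_\rho(z)$ is within $\sigma\rho$ of $\phi(F)$, and $|\dist(\phi(\xi),z)-|\xi||\le\sigma\rho$. (One inverts a splitting map on the set where the maximal function of its error is small; see \cite{CC3,BPS} and \cite[Sec.3]{BNS}.)

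\item[(F6)] Let pointed $\RCD(K_i,n)$ spaces $(X_i,p_i)$, with $K_i\to0$, converge to $(\R^k\times C,(0,o))$. Then there are $(1+o(1))$-Lipschitz maps $v_i:X_i\to\R^k$ with $v_i(p_i)=0$ which converge locally uniformly to the projection. (Take splitting maps on balls of radii tending to infinity, use their sharp gradient bound \cite{CN15}, \cite[Sec.3]{BNS}, and multiply by a logarithmic cut-off.)

\item[(F7)] \cite{GRS,CM} Let $\mu_0,\mu_1$ be boundedly supported probability measures with $\mu_1\ll\Ha^n$. The optimal geodesic plan between them is unique, and $\mu_{1/2}\ll\Ha^n$. Along almost every geodesic, of length $d$ say, the densities satisfy
\[
2\cosh\big(d/(2\sqrt n)\big)\,\varrho_{1/2}^{-1/n}\ge\varrho_0^{-1/n}+\varrho_1^{-1/n}.
\]
The term with $\varrho_0$ is omitted if $\mu_0$ is a Dirac mass.
\end{enumerate}

\subsection{Sobolev maps and energy}
Let $\Omega\subset\R^m$ be open and let $\{x_j\}$ be dense in $X$. A map $u$ belongs to $W^{1,2}(\Omega,X)$ if the functions $\dist(x_j,u)$ belong to $W^{1,2}(\Omega)$ and their gradients have a common $L^2$ bound. Put
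\[
|du|(\xi):=\sup_j|\partial_\xi \dist(x_j,u)|,\qquad G_u:=\max_{|\xi|=1}|du|(\xi).
\]
The seminorm $|du|$ is the approximate metric differential, and $G_u$ is the minimal weak upper gradient. For traces, gluing, the Poincar\'e inequality and Rellich compactness see \cite{KS,HKST}.

In a bi-Lipschitz chart of either type of domain, the energy is, up to a dimensional factor,
\[
E(u,\Omega)=\int_\Omega e(u),\qquad e(u):=m\fint_{S^{m-1}}|du|(A\xi)^2\,d\xi;
\]
see \cite{KS,GT}. Here $A=(\det g)^{1/4}g^{-1/2}$, where $g$ is the measurable metric tensor of the domain in the chart. The matrix $A$ satisfies $\|A\|,\|A^{-1}\|\le\Lambda$ for some $\Lambda$. So $e(u)$ is comparable to $G_u^2$, and $e(f\circ u)\le(\mathrm{Lip} f)^2e(u)$. For $\R^k$-valued maps, $e$ is a quadratic form in the gradient.

A map is \emph{locally minimizing} if compactly supported modifications do not lower its energy. After shrinking the chart and increasing $\Lambda$, every $\R^k$-valued minimizer $H$ on a ball $B_r$ satisfies
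\begin{equation}\label{grad}
\sup_{B_{r/2}}|\nabla H|^2\le\Lambda\fint_{B_r}|\nabla H|^2 .
\end{equation}
For $\RCD$ domains this follows from Jiang's gradient estimate \cite{Ji}. We use no other property of the domain.

Let $\Phi\in W^{1,2}(B_{L+1},X)$ with $B_{L+1}\subset\R^k$, and let $w\in W^{1,2}(\Omega,\overline B_L)$ with $\Omega$ bounded. For almost every $|\tau|<1$, the map $\Phi(w+\tau)$ is Sobolev and
\begin{equation}\label{compose}
e(\Phi(w+\tau))\le G_\Phi(w+\tau)^2\,e(w).
\end{equation}
To see this, approximate each $\dist(x_j,\Phi)$ by smooth functions, apply the chain rule, and integrate the error in $\tau$. This is the averaging device of Hardt-Lin \cite{HL}.

\subsection{Local covers}
Covers of balls are not complete, so we localize the argument of Bacher-Sturm \cite{BS}.

\begin{lemma}\label{cover}
Let $Y\to B_R(y)$ be a connected covering with its length metric, let $\tilde y$ lie over $y$, and let $\rho<R\le10$. Choose, in a Borel way, shortest curves $\gamma_z:[0,1]\to Y$ from $\tilde y$ to $z\in B_\rho(\tilde y)$, and put $e_t(z):=\gamma_z(t)$. Then for $0<t\le1$,
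\[
(e_t)_\sharp\big(\Ha^n|_{B_\rho(\tilde y)}\big)\le C(n)t^{-n}\Ha^n,\qquad \Ha^n(B_\rho(\tilde y))\le C(n)\rho^n .
\]
\end{lemma}
\begin{proof}
The closed ball $\overline B_\rho(\tilde y)$ is compact, by the Arzel\`a-Ascoli theorem and path lifting. It is covered by finitely many small balls which are isometric to balls of $X$. By (F3), each $e_t$ with $t>0$ is injective. For $a<b$, the set $\{(\gamma_z(a),\gamma_z(b))\}$ is $\dist^2$-cyclically monotone. Indeed, if $d_z$ is the length of $\gamma_z$, then $\dist(\gamma_z(a),\gamma_{z'}(b))\ge|bd_{z'}-ad_z|$, with equality for $z=z'$.

Fix a large integer $N$. On each interval $[\frac{j-1}N,\frac{j+1}N]$, split the family of curves into finitely many parts, each of which stays in one small ball. Each part is an optimal geodesic plan in $X$. By injectivity, different parts do not overlap at positive times.

Descending induction with (F7) shows that the image measure at time $j/N$ has a density $\varrho_j$ for $j\ge1$. Put $f_j:=\varrho_j(\gamma_z(j/N))^{-1/n}$, $f_0:=0$ and $\omega:=d_z/(N\sqrt n)$. Again by (F7), for almost every $z$,
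\[
f_{j-1}+f_{j+1}\le2\cosh(\omega)f_j .
\]
The sequence $\sinh(j\omega)$ satisfies this with equality, so $f_j/\sinh(j\omega)$ is non-increasing. Since $f_N=1$, we get $f_j\ge j/(CN)$. This proves the first estimate for rational $t$, and weak continuity gives it for all $t$.

For small $t$ the image of $e_t$ lies in a ball isometric to $B_{t\rho}(y)$. This gives the second estimate.
\end{proof}

\section{Filling loops through pinched points}\label{secfill}
The aim of this section is the following.

\begin{theorem}[Filling theorem]\label{fill}
Given $n$ and $v$, there are $\eta,C>0$ with the following property. Let $r_0\le\eta$ and $p\in P(\eta,v,r_0)$. Then every loop $\gamma\in W^{1,2}(S^1,X)$ through $p$ of length $\ell\le r_0/100$ is the trace of a map $f\in W^{1,2}(D,\overline B_{100\ell}(p))$ with
\[
\int_DG_f^2\le C\int_{S^1}|\gamma'|^2 .
\]
\end{theorem}

The data for the section are:
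\begin{itemize}
\item a point $p\in X$ and a radius $r_0\le1$ with $\Theta(p,r_0)\ge v$;
\item a mesh size $h>0$.
\end{itemize}
We do not assume that $p$ is pinched until subsection \ref{discs}. Constants depend only on $n$ and $v$ unless indicated. In particular they do not depend on $h$. By doubling, $\Ha^n(B_s(y))\ge s^n/C$ for $y\in B_{r_0}(p)$ and $s\le r_0$.

\subsection{Discrete area}
A \emph{chain} is a finite sequence of points in which consecutive points are at distance less than $h$. Its \emph{size} $|\alpha|$ is $h$ times its number of steps. Points at distance $d$ are joined along a geodesic by a \emph{geodesic chain} of size at most $d+h$. In subsections 3.1--3.4, a \emph{loop} is a closed chain unless we call it continuous, and a \emph{triangle} is a loop with three steps. Two chains are \emph{freely equal} if they agree after deleting repetitions and backtracking.

For a loop $\gamma$ in an open set $U$, let $\Ar_U(\gamma)$ be $h^2$ times the least $k$ such that $\gamma$ is freely equal, within $U$, to a product of $k$ conjugates of triangles. We call $\gamma$ \emph{null in $U$} if $\Ar_U(\gamma)<\infty$. For chains with common endpoints put $\Ar_U(\alpha,\beta):=\Ar_U(\alpha\beta^{-1})$. This is an extended pseudometric. It is subadditive under concatenation and invariant under conjugation.

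Chains in $U$ starting at $y$, taken modulo null loops, form a covering space of $U$. It is trivial over each set $B_{h/2}(z)\cap U$. Fine sampling assigns a class of chains to each curve in $U$, and curves homotopic in $U$ have the same class.

We call a pair $(x,r)$ \emph{admissible} if $\dist(p,x)+100r\le r_0$. We call $(y,s)$ \emph{nested} in $(x,r)$ if $\dist(x,y)+100s\le100r$. For admissible pairs define
\[
a(x,r):=r^{-2}\sup\big\{\Ar_{B_{100r}(x)}(\gamma):\ \gamma\text{ a loop at }x,\ |\gamma|\le r,\ \gamma\text{ null in }B_r(x)\big\}.
\]
Thus $a(x,r)=0$ if $r<h$. When a pair $(x,r)$ is under discussion, $\Ar$ means $\Ar_{B_{100r}(x)}$.

\begin{lemma}\label{count}
There is $N_0$ such that, for admissible $(y,s)$ and any $z$, the chains from $y$ to $z$ of size at most $s/3$ fall into at most $N_0$ classes of $\Ar$-diameter at most $a(y,s)s^2$.
\end{lemma}
\begin{proof}
Use the above covering of $B_s(y)$. Modulo null loops, these chains give distinct lifts of $z$ within distance $s/3$ of $\tilde y$. Suppose there are $N$ of them. Lifting geodesics from $z$, we see that each point of $B_{s/3}(z)$ has at least $N$ lifts in $B_{2s/3}(\tilde y)$. Lemma \ref{cover} now bounds $N$. Two chains in the same class differ by a loop of size at most $s$ which is null in $B_s(y)$.
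\end{proof}

\begin{lemma}\label{dehn}
Let $h\le r$. Suppose that the loops at $x$ of size at most $5r$ fall into $N$ classes of $\Ar$-diameter at most $Ar^2$. Then $a(x,r)\le\mathsf D(N)(A+1)$, where $\mathsf D(N)$ depends only on $N$.
\end{lemma}
\begin{proof}
Choose representatives $\rho_1,\dots,\rho_N$. Let $G$ be the group with generators $g_1,\dots,g_N$ and a relator $g_ig_jg_k^{-1}$ whenever $\Ar(\rho_i\rho_j,\rho_k)\le(3A+1)r^2$. Write $g(\gamma)$ for the generator attached to the class of $\gamma$. If three loops of size at most $5r$ satisfy $\Ar(\alpha\beta,\gamma)\le h^2$, then $g(\alpha)g(\beta)=g(\gamma)$ in $G$.

For $y\in B_r(x)$ fix a geodesic chain $\sigma_y$ from $x$ to $y$, with $\sigma_x$ trivial. For a step $(y,z)$ in $B_r(x)$ put $g_{yz}:=g(\sigma_y(y,z)\sigma_z^{-1})$. Then $g_{yy}=1$, and $g_{yz}g_{zw}=g_{yw}$ whenever the three points are pairwise closer than $h$. So the product of the $g_{yz}$ along a loop $\gamma$ which is null in $B_r(x)$ is trivial. If $|\gamma|\le r$, this product equals $g(\gamma)$, as one sees by closing up the initial segments of $\gamma$ with the chains $\sigma_y$. Hence $g(\gamma)=1$.

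For given $N$ there are only finitely many presentations of this form. So there is $k(N)$ such that, in any of them, a trivial generator is a product of at most $k(N)$ conjugates of relators and their inverses. Substituting $\rho_i$ for $g_i$ gives $\Ar(\gamma)\le Ar^2+k(N)(3A+1)r^2$.
\end{proof}

\begin{lemma}\label{crude}
There is a non-decreasing function $C(\cdot)$ such that for admissible $(x,r)$:
\begin{enumerate}
\item $a(x,r)\le C(r/h)$;
\item if $100h\le s\le r/2$, then $a(x,r)\le C(r/s)\big(1+\sup_{y\in B_{3r}(x)}a(y,s)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases we check the hypothesis of Lemma \ref{dehn}.

(1) Insert midpoints into a loop of size at most $5r$. Then move its points to a fixed $h/8$-net containing $x$. This costs at most five triangles per original step. The number of resulting loops is bounded in terms of $r/h$.

(2) Cut the loop into at most $Cr/s$ pieces of size at most $s/20$. Join the cut points to a fixed $s/100$-net of $B_{3r}(x)$ containing $x$. The loop becomes a product of chains of size at most $s/3$ between net points. Apply Lemma \ref{count} to each factor.
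\end{proof}

\subsection{Almost Euclidean balls}
\begin{lemma}\label{eucl}
There are $\epsilon_0(n)>0$ and $C(n)$ such that the following holds. If $s\le\epsilon_0$ and $\Theta(y,s)\ge1-4\epsilon_0$, then every loop at $y$ of size at most $\epsilon_0s$ satisfies $\Ar_{B_s(y)}\le Cs^2$.
\end{lemma}
\begin{proof}
Put $M:=2^{20}$. We show that loops at $z$ of size at most $t$ have area at most $C_*t^2$ whenever $(z,t)$ is nested in $(y,\epsilon_0s)$. Rescale so that $t=1$. Take $F\subset B_{10}(0)$ and $\phi$ from (F5), with $\sigma$ very small in terms of $n$ and $M$. Let $\bar\phi$ be $\phi$ composed with a nearest point map to $F$.

\textit{Case 1: $1\le Mh$.} We may assume $h\le1$. Subdivide each step into $100$ steps along a geodesic. Choose points of $F$ whose images are within $10\sigma$ of the new points. Cone off the resulting Euclidean polygon by a grid of mesh at most $h/40$ with at most $CM^2$ cells, and apply $\bar\phi$. For small $\sigma$ every cell has image of diameter less than $h$. So the area is at most an absolute constant $C_0$.

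\textit{Case 2: $1>Mh$.} By induction on the scale, assume the claim for sizes at most $1/2$. Cut the loop into $M$ pieces of size at most $2/M$, with cut points $q_0,\dots,q_M=q_0$. Choose $\xi_j\in F$ with $\dist(\phi(\xi_j),q_j)\le1/M$, $|\xi_j|\le1$ and $\xi_M=\xi_0$. The polygon $\Pi$ with $\Pi(j/M)=\xi_j$ is $8$-Lipschitz. Hence $f(a,b):=(1-b)\Pi(a)+b\xi_0$ is $12$-Lipschitz on $[0,1]^2$, and it is constant on three sides. By Fubini's theorem there is $|\tau|\le1/M$ such that the complement of $S:=(f+\tau)^{-1}(F)$ has measure less than $M^{-2}$. The map $w:=\bar\phi(f+\tau)$ satisfies
\[
\dist(w(\zeta),w(\zeta'))\le24\big(|\zeta-\zeta'|+\mathrm{dist}(\zeta,S)+\mathrm{dist}(\zeta',S)\big).
\]

Start with the $M^2$ squares of side $1/M$, each of which meets $S$. Divide a square into four as long as it meets $S$ and has side greater than $h$. A terminal square $Q$ has side $l_Q\ge h/2$, and all its points lie within $3l_Q$ of $S$. Each edge of the resulting subdivision is a side of some terminal square. Map it to a geodesic chain between the values of $w$ at its ends. This chain has size at most $170$ times the length of the edge. So $\partial Q$ is mapped to a loop of size at most $680\,l_Q$, based in $B_{20}(z)$.

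The terminal squares meeting $S$ have $l_Q\le h$. By Case 1 they contribute at most $CC_0$ in total. The others have $\sum l_Q^2\le M^{-2}$, and contribute at most $680^2M^{-2}C_*$. Finally, the image of the bottom side differs from the given loop by $M$ loops of size at most $200/M$. The total area is therefore at most
\[
CC_0+(680^2M^{-2}+200^2M^{-1})C_*\le CC_0+C_*/2 .
\]
This closes the induction if $C_*$ is large.
\end{proof}

We take $\epsilon_0$ so small that $\Theta(y,s)\ge1-\epsilon_0$ implies the hypothesis of (F4) at all small scales. Put $R_j(s):=\{y:\Theta(y,s)\ge1-j\epsilon_0\}$.

\begin{lemma}\label{push}
There are $c_0,c\in(0,1)$ such that for admissible $(y,s)$:
\begin{enumerate}
\item $B_{s/4}(y)$ meets $R_1(c_0s)$;
\item if $h\le cs$ and $\alpha$ is a chain from $y$ to $z$ with $|\alpha|\le s$ and $y,z\in R_1(c_0s)$, then there is a chain $\beta$ in $R_3(cs)$ from $y$ to $z$ such that $|\beta|\le s/c$ and $\alpha\beta^{-1}$ is null in $B_{10s}(y)$.
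\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows from (F1) by compactness. Suppose that (2) fails along a sequence with $c_i\to0$. Rescale so that $s_i=1$, and let $(X_i,y_i,z_i)\to(X_\infty,y,z)$. Put $U_i:=B_{10}(y_i)$.

Call $q\in B_5(y)$ \emph{tame} if, for some $\varrho>0$ and some $q_i\to q$, all continuous loops in $B_\varrho(q_i)$ are contractible in $U_i$ for large $i$. This is an open condition. By (F1) and (F4), the points $y,z$ are tame, and the compact set $\Sigma$ of non-tame points in $\overline B_4(y)$ satisfies $\Ha^{n-1}(\Sigma)=0$. Fix $\rho\le1/10$ such that $B_{3\rho}(y)\cup B_{3\rho}(z)$ misses $\Sigma$. Cover $\Sigma$ by finitely many balls $B_{r_j}(w_j)$ with $w_j\in\Sigma$, $r_j\le\rho/10$ and $\sum r_j^{n-1}$ as small as we wish. Choose $w_{j,i}\to w_j$.

In the covering of $U_i$, the chain $\alpha_i$ determines a lift $\tilde z_i$ of $z_i$ within distance $1$ of $\tilde y_i$. Consider the shortest curves $\gamma_w$ from $\tilde y_i$ to points $w\in B_\rho(\tilde z_i)$. If the projection of $\gamma_w$ meets $B_{r_j}(w_{j,i})$, then it spends time at least $r_j/2$ in $B_{2r_j}(w_{j,i})$ during $[\rho/2,1]$. As in Lemma \ref{count}, each point has at most $C$ lifts in $B_2(\tilde y_i)$. By Lemma \ref{cover}, the set of $w$ for which this happens for some $j$ has measure at most $C(\rho)\sum r_j^{n-1}$. We can make this less than $\Ha^n(B_\rho(z_i))\le\Ha^n(B_\rho(\tilde z_i))$.

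Choose any other $w$, continue $\gamma_w$ to $\tilde z_i$ by a shortest curve, and project. We obtain curves $b_i$ in the class of $\alpha_i$, of length at most $2$. They subconverge to a curve $b$ of tame points. By compactness of $b$ there is $\varrho>0$ such that, for large $i$, every curve from $y_i$ to $z_i$ which is uniformly $\varrho$-close to $b_i$ is homotopic to $b_i$ in $U_i$.

The open set $\{\Theta>1-2\epsilon_0\}$ contains $y$ and $z$. By (F3) and Fubini's theorem, it contains a piecewise geodesic $b'$ from $y$ to $z$ which is $\varrho/4$-close to $b$. By compactness and monotonicity, $\Theta(\cdot,c')>1-2\epsilon_0$ on $b'$ for some $c'>0$. Sample $b'$ finely, approximate the sample points in $X_i$, and join them by geodesic chains. For large $i$ this gives chains of bounded size in $R_3(c')$ which are in the class of $\alpha_i$. This is a contradiction.
\end{proof}

\subsection{Conical scales}
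Let $a^*(x,r)$ be the supremum of $a(y,s)$ over all pairs nested in $(x,r)$.

\begin{lemma}\label{cone}
There is $C_1$ such that for each sufficiently small $\delta>0$ there are $\eta(\delta)>0$ and $C(\delta)$ with the following property. Let $(x,r)$ be admissible with $r\le\eta$ and $h\le\eta r$. Suppose that some $o\in B_{4r}(x)$ satisfies
\begin{equation}\label{pinch}
\Theta(o,\eta r)\le\Theta(o,100r)+\eta .
\end{equation}
Then there is a chain $\tau$ from $x$ to $o$ such that, for every loop $\gamma$ at $x$ with $|\gamma|\le5r$, some loop $\gamma'$ at $o$ satisfies
\[
|\gamma'|\le C_1\delta r,\qquad\Ar(\gamma,\tau\gamma'\tau^{-1})\le\big(C(\delta)+C_1\delta\,a^*(x,r)\big)r^2 .
\]
\end{lemma}
\begin{proof}
\textit{Step 1: moving into the almost regular set.} Put $s:=\delta r$ and $\rho:=cs$. Cut $\gamma$ into at most $21/\delta$ pieces of size at most $s/3$. Join each cut point to $R_1(c_0s)$ by a chain of size at most $s/3$. For $x$ we use one fixed chain, which ends at a point $x'$.

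Replace each resulting piece by the chain given in Lemma \ref{push}. Each replacement costs area at most $a^*(x,r)(10s/c)^2$. So, at total cost $C\delta a^*(x,r)r^2$, the loop $\gamma$ becomes conjugate to a loop $\beta$ at $x'$ with
\[
\beta\subset R_3(\rho)\cap B_{8r}(o),\qquad|\beta|\le21r/c .
\]
Note that the size bound does not depend on $\delta$.

\textit{Step 2: dilating.} Put $\mu:=\epsilon_0\delta\rho/12$. If $\eta$ is small, there are maps $T_t:B_{8r}(o)\to X$ for $\delta\le t\le1$, with $T_1=\mathrm{id}$, such that
\begin{gather*}
\dist(T_tz,T_tz')\le t\,\dist(z,z')+\delta\mu,\qquad\dist(T_tz,T_{t'}z)\le8r|t-t'|+\delta\mu,\\
\dist(o,T_tz)\le8tr+\delta\mu,\qquad\Theta(T_tz,t\rho)\ge\Theta(z,\rho)-\epsilon_0 .
\end{gather*}
Indeed, as $\eta\to0$ the rescaled balls $B_{40r}(o)$ subconverge to balls in cones, by \eqref{pinch} and (F2). We transplant the dilations of the cone and use volume convergence. We also require $h\le\delta\mu$.

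Cut $\beta$ into at most $2|\beta|/\mu+1$ pieces of size at most $\mu$, with cut points $z_i$. Divide $[\delta,1]$ by points $t_j$ into steps of length at most $\mu/(8r)$. Join neighboring points of the grid $T_{t_j}z_i$ by geodesic chains. On the row $t=1$ keep the pieces of $\beta$. On the two columns over $x'$ use the same chains, chosen independently of $\gamma$.

Each cell is a loop of size at most $12\mu\le\epsilon_0t_j\rho$, based at a point of $R_4(t_j\rho)$. By Lemma \ref{eucl} it has area at most $Cr^2$. The number of cells is bounded in terms of $\delta$. Each piece of the row $t=\delta$ has size at most $3\delta\mu$, so this row has size at most $C\delta r$. Conjugating it by a fixed geodesic chain from $o$ to $T_\delta x'$ gives $\gamma'$.
\end{proof}

\subsection{A bound at all scales}
\begin{proposition}\label{uniform}
There are $\eta,C>0$ such that, if $r_0\le\eta$, then $a(x,r)\le C$ for all admissible pairs and all $h$.
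\end{proposition}
\begin{proof}
Fix a small $\delta$ with $9C_1\delta\le1$ and $3\mathsf D(N_0)C_1\delta\le1/2$. Put $\eta:=\eta(\delta)$, and define
\[
\vartheta(x,r):=\inf\{\Theta(y,100r):\dist(x,y)\le100r\}.
\]
This quantity does not decrease when we pass to a nested pair. Let $b_j$ be the supremum of $a$ over the admissible pairs with $\vartheta>1-j\eta$, and put $b_0:=0$. For fixed $h$, each $b_j$ is finite by Lemma \ref{crude}(1).

Consider a pair with $\vartheta(x,r)>1-j\eta$. If $h>10^{-4}\eta r$, then $a(x,r)\le C$ by Lemma \ref{crude}(1). Otherwise there are two cases.

\textit{Case 1: some $o\in B_{4r}(x)$ has $\Theta(o,\eta r)\le\vartheta(x,r)+\eta$.} Then \eqref{pinch} holds. Apply Lemma \ref{cone}, and apply Lemma \ref{count} to the pair $(o,3C_1\delta r)$. The loops at $x$ of size at most $5r$ then fall into $N_0$ classes of diameter at most $(2C(\delta)+3C_1\delta b_j)r^2$. Lemma \ref{dehn} gives $a(x,r)\le C+b_j/2$.

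\textit{Case 2: there is no such $o$.} Put $s:=\eta r/100$. Then $\vartheta(y,s)\ge\vartheta(x,r)+\eta$ for all $y\in B_{3r}(x)$. Lemma \ref{crude}(2) gives $a(x,r)\le C(1+b_{j-1})$.

In all cases we obtain $b_j\le C(1+b_{j-1})$. Every admissible pair is included once $j>1/\eta$.
\end{proof}

\subsection{Sobolev discs}\label{discs}
Let $\gamma:S^1\to X$ have constant speed and length $\ell>0$. Let $\gamma_h$ be the chain of its values at $N:=\lfloor\ell/h\rfloor+1$ equally spaced parameters.

\begin{lemma}\label{convert}
Let $U\subset X$ be bounded and let $M\ge1$. Suppose that, along a sequence $h\to0$, the chain $\gamma_h$ is freely a product of at most $A/h^2$ conjugates of triangles in $U$, where steps of length up to $Mh$ are allowed. Then $\gamma$ is the trace of some $f\in W^{1,2}(D,\overline U)$ with $\int G_f^2\le CM^2(A+\ell^2)$.
\end{lemma}
\begin{proof}
Embed $X$ isometrically in $\ell^\infty$. By van Kampen's lemma, $\gamma_h$ bounds a contractible planar diagram with at most $A/h^2+N$ triangles. The extra $N$ triangles account for repeated points. Make all triangles equilateral of side $h$. Along the boundary cycle, attach a flat cylinder of circumference and height $Nh$. The result is a polyhedral disc $\Sigma_h$ of area at most $C(A+\ell^2)$.

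Map $\Sigma_h$ to $\ell^\infty$, affinely on the diagram and constantly along the generators of the cylinder. This map is locally $2M$-Lipschitz, and its image lies within $Mh$ of $U$. Precompose it with a conformal homeomorphism $\overline D\to\Sigma_h$ that sends $0$ into the diagram. By conformal invariance the energy is at most $CM^2(A+\ell^2)$.

On the cylinder, the inverse of this homeomorphism extends by reflection to a univalent function on $\{e^{-2\pi}<|z|<e^{2\pi}\}$. It omits $0$ and maps $S^1$ onto $S^1$. Such functions form a compact family, so their restrictions to $S^1$ are uniformly bi-Lipschitz. Precompose once more, with the radial extension of this circle map. We obtain maps with the same energy bound, up to a constant, whose traces converge uniformly to $\gamma$.

All images lie in one compact subset of $\ell^\infty$. Rellich compactness, convergence of traces and lower semicontinuity \cite[Ch.1]{KS} give $f$.
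\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
Take $\delta$ and $\eta$ as in Proposition \ref{uniform}. First let $\gamma$ have constant speed and start at $p$. Since $p$ is pinched, \eqref{pinch} holds with $x=o=p$ for every $r\le\ell$. Also $a^*\le C$ by Proposition \ref{uniform}.

Apply Lemma \ref{cone} to $\gamma_h$ successively with $r=\ell,\ell/2,\ell/4,\dots$, as long as $h\le\eta r$. The total area used is at most $C\ell^2$, and all chains lie in $B_{100\ell}(p)$. The remaining loop has at most $5/\eta$ steps. It therefore bounds a fan of at most $5/\eta$ triangles of diameter at most $5h/\eta$. Lemma \ref{convert} gives a disc of energy at most $C\ell^2$.

A general loop is $\bar\gamma\circ\varphi$, where $\bar\gamma$ has constant speed and $\varphi$ is the normalized arclength function. Linear interpolation between $\varphi$ and the identity gives an annulus of energy at most $C\int|\gamma'|^2$. Attach it to the disc, and use $\ell^2\le2\pi\int|\gamma'|^2$.
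\end{proof}

\begin{proof}[Proof of Corollary \ref{llsc}]
We may assume $\Lambda\ge2$. Let $\gamma$ be a Lipschitz loop at $p$ of small length $\ell$. It is contractible in $B_{\Lambda\ell}(p)$, so $\gamma_h$ is null there. By Proposition \ref{uniform}, Lemma \ref{convert} and the reparametrization above, $\gamma$ bounds a Sobolev disc of area at most $C\ell^2$. Thus $X$ has a local quadratic isoperimetric inequality. In a proper space with this property, quasi-minimizers on planar domains are locally H\"older continuous \cite[Th.1.3]{LW}.
\end{proof}

\section{Comparison maps and energy decay}\label{secreg}
The data for this section are:
\begin{itemize}
\item the dimensions $m,n$, and a number $v>0$;
\item a constant $\Lambda$ which bounds $A$ and $A^{-1}$, and for which \eqref{grad} holds.
\end{itemize}
Constants may depend on these. We call a point \emph{$R$-fillable} if the conclusion of Theorem \ref{fill} holds for all loops through it of length at most $R$. The constant in that conclusion is fixed, and the notion behaves in the obvious way under rescaling of $X$.

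\subsection{Interpolation}
We will use the following elementary fact. On a cell of dimension at least three which is uniformly bi-Lipschitz to a cube of side $\lambda$, the $0$-homogeneous extension of a Sobolev boundary map is Sobolev. Its energy is at most $C\lambda$ times the boundary energy.

\begin{lemma}\label{luck}
Given $\lambda\in(0,1)$ and $I>0$, there is $R$ with the following property. Let $p\in X$ and $u_0,u_1\in W^{1,2}(S^{m-1},X)$ satisfy
\[
\int_{S^{m-1}}\big(G_{u_0}^2+G_{u_1}^2+\lambda^{-2}\dist(u_0,u_1)^2+\dist(u_0,p)^2\big)\le I .
\]
Suppose that $u_0(z)$ is $R$-fillable for almost every $z$ with $u_0(z)\in B_R(p)$. Then some $U\in W^{1,2}(S^{m-1}\times(0,\lambda),X)$ has traces $u_0,u_1$ and satisfies $\int G_U^2\le C\lambda I$.
\end{lemma}
\begin{proof}
We follow \cite{Lu}. Decompose the sphere into cells uniformly bi-Lipschitz to cubes of side $\lambda$. By averaging over rotations, we can arrange three things.
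\begin{itemize}
\item Both maps are Sobolev on all cells, with compatible traces.
\item The vertices avoid the exceptional null set.
\item For $0\le j\le m-1$, the integral of the above integrand over the $j$-skeleton is at most $C\lambda^{j+1-m}I$.
\end{itemize}
For large $R$, the values of $u_0$ at the vertices then lie in $B_R(p)$, so they are $R$-fillable.

Over each vertex, join $u_0$ to $u_1$ by a constant speed geodesic. Over each edge we now have a loop through an $R$-fillable point. Its length is bounded in terms of $\lambda$ and $I$, so for large $R$ we can fill it. The total energy of these fillings is at most $C\lambda^{3-m}I$.

Over the cells of dimension $j\ge2$, extend homogeneously. By induction, the total energy over the $j$-cells is at most $C\lambda^{j+2-m}I$. Take $j=m-1$.
\end{proof}

\subsection{Almost isometric sections}
The next lemma transplants the Euclidean factor of a limit space back into the approximating spaces. The energy is almost preserved even if this factor consists of singular points.

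\begin{lemma}\label{section}
Let $(X_i,p_i)$ be rescalings of non-collapsed $\RCD(-1,n)$ spaces by factors tending to infinity. Suppose that they converge without collapse to $(\R^k\times C,(0,o))$, and let $\iota_i$ be approximations from the limit to $X_i$. Given $L,\epsilon>0$, for all large $i$ there is $\Phi\in W^{1,2}(B_L,X_i)$, where $B_L\subset\R^k$, with
\[
\sup_a\dist(\Phi(a),\iota_i(a,o))\le\epsilon,\qquad\int_{B_L}(G_\Phi^2-1)_+\le\epsilon .
\]
\end{lemma}
\begin{proof}
We may assume $k\ge1$. Fix small numbers $\sigma'\ll\sigma$. Choose $y\in C$ with $\dist(o,y)<\epsilon/2$ such that the points $(a,y)$ are regular. There is a scale $c>0$ at which, for large $i$ and $|a|\le L+2$, the points $\iota_i(a,y)$ have volume ratio as close to $1$ as we wish. In particular (F5) applies with $\sigma'$ on small balls around them. By Theorem \ref{fill}, all points close to them are $c/200$-fillable.

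Tile a neighborhood of $\overline B_{L+1}$ by cubes $Q$ of a very small side $l$. For each $Q$, let $\phi_Q:F_Q\to X_i$ be the map of (F5) on the ball of radius $10\sqrt k\,l$ about the image of the center of $Q$. In this chart, $a\mapsto\iota_i(a,y)$ is an almost isometric embedding of $Q$ into $\R^n$. So it is $o(l)$-close to an affine isometric embedding $J_Q$, where $o(l)/l\to0$ as $\sigma'\to0$.

By Fubini's theorem, after translating $J_Q$ by a vector of length at most $(\sigma')^{1/(2n)}l$, all but a fraction $C\sqrt{\sigma'}$ of $Q$ is mapped into $F_Q$. Let $F$ be the union of the compact sets $(1-\sigma)Q\cap J_Q^{-1}(F_Q)$, where $(1-\sigma)Q$ is the concentric shrunken cube. On each of these sets put $\phi:=\phi_Q\circ J_Q$. Then:
\begin{itemize}
\item $F$ omits at most a fraction $C\sigma$ of each cube;
\item $\phi$ is $(1+\sigma)$-Lipschitz within each cube;
\item $\dist(\phi(a),\iota_i(a,y))\le\sigma l/10$.
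\end{itemize}
The shrunken cubes are $\sigma l$ apart, so $\phi$ is $2$-Lipschitz on $F$ for large $i$.

Take a Whitney triangulation of $\R^k\setminus F$. Its simplices are uniformly non-degenerate and have diameter comparable to their distance from $F$. Those meeting $B_L$ have diameter at most $Cl$, and we define $\Phi$ on them as follows. Send each vertex to the value of $\phi$ at a nearest point of $F$. Send each edge to a geodesic. Fill the two-dimensional faces by Theorem \ref{fill}, and extend homogeneously over the higher faces. On $F$ put $\Phi:=\phi$.

Each top-dimensional simplex $\Delta$ then satisfies $\int_\Delta G_\Phi^2\le C|\Delta|$, and its image has diameter at most $C\,\mathrm{diam}\,\Delta$. For $x\in X_i$, the function $\dist(x,\Phi)$ differs from a Lipschitz extension of $\dist(x,\phi)$ by a function bounded by $C\,\mathrm{dist}(\cdot,F)$, whose gradient is square integrable off $F$. Cutting off near $F$ shows that this difference is Sobolev. Its gradient vanishes almost everywhere on $F$.

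So $\Phi$ is Sobolev, $G_\Phi\le1+\sigma$ almost everywhere on $F$, and $\int_{B_L\setminus F}G_\Phi^2\le C(L)\sigma$. Taking $\sigma$ and $l$ small completes the proof.
\end{proof}

\subsection{Energy decay}
\begin{proposition}\label{decay}
For each $\alpha\in(0,1)$ there are $\kappa\in(0,1/4)$ and $\eta>0$ with the following property. Let $u\in W^{1,2}(B_1,X)$ be locally minimizing, let $x_0\in X$ and let $r_0\le\eta$. Assume that
\begin{enumerate}
\item[(a)] $u(z)\in P(\eta,v,r_0)$ for almost every $z$ with $u(z)\in B_{r_0}(x_0)$;
\item[(b)] $\fint_{B_1}\dist(u,x_0)\le r_0/2$ and $E(u,B_1)\le\eta^2r_0^2$.
\end{enumerate}
Then $\kappa^{2-m}E(u,B_\kappa)\le\kappa^{2\alpha}E(u,B_1)$.
\end{proposition}
\begin{proof}
By \eqref{grad}, there is $C_2$ such that $E(H,B_\kappa)\le C_2\kappa^mE(H,B_{1/2})$ for all $\R^k$-valued minimizers $H$ on $B_{1/2}$ and all $\kappa<1/4$. Fix $\kappa$ with $C_2\kappa^2<\kappa^{2\alpha}$. Suppose that the assertion fails for maps $u_i$, with $\eta_i\to0$. The coefficients $A$ may also depend on $i$.

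\textit{Step 1: blow-up.} Rescale the targets $X_i$ so that $E(u_i,B_1)=1$. The radius $r_0$ becomes a radius $r_i\to\infty$. By the Poincar\'e inequality and (b), there is a pinched value $p_i$ of $u_i$ such that $\int\dist(u_i,p_i)^2\le C$, and such that almost all values of $u_i$ in $B_{r_i/4}(p_i)$ are pinched. By Theorem \ref{fill} these values are $r_i/100$-fillable. By the Sobolev embedding, the functions $\dist(u_i,p_i)^2$ are uniformly integrable.

Pass to a limit of $(X_i,p_i)$. Since $\eta_i\to0$, every limit of pinched points is a vertex. By (F2), the limit space is $(\R^k\times C,(0,o))$ and all such limits lie in $\R^k\times\{o\}$. Take $v_i$ from (F6) and put $w_i:=v_i\circ u_i$. Then
\begin{equation}\label{lower}
e(w_i)\le(1+o(1))\,e(u_i).
\end{equation}
Moreover, for each fixed $L$,
\begin{equation}\label{close}
\dist\big(u_i,\iota_i(w_i,o)\big)\le o(1)\quad\text{almost everywhere on }\{\dist(u_i,p_i)\le L\}.
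\end{equation}
Let $H_i$ be the $\R^k$-valued minimizer on $B_{1/2}$ with the trace of $w_i$, extended by $w_i$ to $B_1$.

\textit{Step 2: comparison.} We claim that
\begin{equation}\label{upper}
E(u_i,B_{1/2})\le E(H_i,B_{1/2})+o(1).
\end{equation}
Fix $\lambda\in(0,1/10)$. Choose $L\ge1$ so large that the integral of $\dist(u_i,p_i)^2$ over $\{\dist(u_i,p_i)>L/2\}$ is at most $\lambda^2$ for all $i$. Let $\pi_L$ be the nearest point retraction of $\R^k$ onto $\overline B_L$. Take $\Phi$ on $B_{L+1}$ from Lemma \ref{section}, with $\epsilon\le\lambda$ very small in terms of $\lambda$.

By \eqref{compose} and averaging over $|\tau|<\lambda$, we can choose $\tau$ so that $\tilde u_i:=\Phi(\pi_LH_i+\tau)$ is Sobolev and
\begin{equation}\label{almost}
\int_{B_1}\big(e(\tilde u_i)-e(H_i)\big)_+\le\lambda .
\end{equation}
Outside $B_{1/2}$ we have $H_i=w_i$. So \eqref{close} and the choice of $L$ give, for large $i$,
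\[
\int_{B_1\setminus B_{1/2}}\dist(u_i,\tilde u_i)^2\le C\lambda^2 .
\]
By Fubini's theorem there is $\rho\in(1/2,3/4)$ with the following two properties. The traces of $u_i$ and $\tilde u_i$ on $\partial B_\rho$ satisfy the hypotheses of Lemma \ref{luck} for large $i$, with $I\le C$. Also $E(u_i,B_{\rho+2\lambda}\setminus B_\rho)\le C\lambda$.

Define a competitor as follows.
\begin{itemize}
\item On $B_\rho$, use $\tilde u_i$.
\item On $B_{\rho+\lambda}\setminus B_\rho$, use the interpolation of Lemma \ref{luck}.
\item On $B_{\rho+2\lambda}\setminus B_{\rho+\lambda}$, use the restriction of $u_i$ to $B_{\rho+2\lambda}\setminus B_\rho$, compressed radially by a factor two.
\item Elsewhere, keep $u_i$.
\end{itemize}
The two layers have energy at most $C\lambda$. Minimality and \eqref{almost} give $E(u_i,B_\rho)\le E(H_i,B_\rho)+C\lambda$. On $B_\rho\setminus B_{1/2}$ we have $H_i=w_i$, so \eqref{lower} allows us to remove this annulus from both sides at cost $o(1)$. Since $\lambda$ is arbitrary, \eqref{upper} follows.

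\textit{Step 3: conclusion.} On $B_{1/2}$, orthogonality together with \eqref{lower} and \eqref{upper} gives
\[
E(H_i)+E(w_i-H_i)=E(w_i)\le E(u_i)+o(1)\le E(H_i)+o(1).
\]
Hence $E(w_i-H_i)\to0$ and $E(u_i)-E(w_i)\to0$ on $B_{1/2}$. In view of the pointwise bound \eqref{lower}, it follows that $e(u_i)-e(H_i)\to0$ in $L^1(B_{1/2})$. Therefore
\[
E(u_i,B_\kappa)\le C_2\kappa^m+o(1),
\]
which contradicts the choice of $\kappa$.
\end{proof}

\begin{theorem}[$\epsilon$-regularity]\label{epsreg}
For each $\alpha\in(0,1)$ there are $\eta,\epsilon>0$ with the following property. Let $u$ be locally minimizing on $B_{2r}(z_0)$, let $r_0\le\eta$, and assume (a) of Proposition \ref{decay}. If
\[
r^{2-m}E(u,B_{2r}(z_0))+\fint_{B_{2r}(z_0)}\dist(u,x_0)^2\le\epsilon^2r_0^2,
\]
then $u$ is locally $C^{0,\alpha}$ in $B_r(z_0)$.
\end{theorem}
\begin{proof}
Fix $z\in B_r(z_0)$, and apply Proposition \ref{decay} successively to the balls $B_{\kappa^jr}(z)$. As long as it applies, the normalized energy of the $j$-th ball is at most $\kappa^{2\alpha j}\epsilon^2r_0^2$. By the Poincar\'e inequality, the mean of $\dist(u,x_0)$ then changes by at most $C(\kappa)\kappa^{\alpha j}\epsilon r_0$ at the next step. These changes are summable, so for small $\epsilon$ condition (b) holds at every step.

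Thus $E(u,B_s(z))\le Cs^{m-2+2\alpha}$ for $s\le r$, with $C$ independent of $z$. Apply Morrey's Dirichlet growth lemma to the functions $\dist(x_j,u)$.
\end{proof}

\subsection{Proof of partial regularity}
\begin{proof}[Proof of Theorem \ref{main}]
It suffices to find a ball of regularity in each non-empty open set $U\subset\Omega$. After shrinking $U$, we may assume that it is a chart as in subsection 2.2. For $\RCD$ domains this is possible by \cite{OA}, because regular points are dense.

The function $\Theta$ is lower semicontinuous and takes values in $(0,1]$. Put
\[
\Theta_*:=\operatorname*{ess\,sup}_U\ \Theta\circ u .
\]
Take $\eta\le\Theta_*/2$ and $\epsilon$ from Theorem \ref{epsreg} with $v:=\Theta_*/2$. The set where $\Theta\circ u>\Theta_*-\eta$ has positive measure. So it contains a point $z_0$ such that, with $x_0:=u(z_0)$,
\[
r^{2-m}E(u,B_{2r}(z_0))+\fint_{B_{2r}(z_0)}\dist(u,x_0)^2\to0\qquad(r\to0).
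\]
Choose $s>0$ with $\Theta(x_0,s)>\Theta_*-\eta$. By continuity there is $r_0\le\min\{s,\eta\}$ such that
\[
\Theta(x,r_0)\ge\Theta(x,s)>\Theta_*-\eta\qquad\text{for all }x\in B_{r_0}(x_0).
\]
Since $\Theta\circ u\le\Theta_*$ almost everywhere in $U$, condition (a) holds. Theorem \ref{epsreg} therefore applies for small $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smoothcor}]
By Dini's theorem $\Theta(\cdot,r)\to1$ uniformly as $r\to0$. So $P(\eta,1/2,r_0)=X$ for small $r_0$, and (a) holds for every $x_0$. By the Poincar\'e inequality, Theorem \ref{epsreg} applies with a suitable $x_0$ at every point where $r^{2-m}E(u,B_r)\to0$. The remaining points form an $\Ha^{m-2}$-negligible set.
\end{proof}

\section{A discontinuous minimizer}\label{secex}
In this section we use:
\begin{itemize}
\item the flat torus $T:=(\R/2\pi\mathbb Z)^2$, with coordinates $q=(q_1,q_2)$;
\item the projective plane $\RP^2$ of curvature $1$, whose shortest non-contractible loops have length $\pi$;
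\item the function $\chi(\rho):=\rho/(1+\rho)$.
\end{itemize}

\subsection{A spiral gradient line}
We adapt the example of a non-convergent gradient line in \cite{AMA}. For $0<q_1<2\pi$ put
\[
t:=\frac1{\sin(q_1/2)},\qquad\psi_0:=e^{-t}\Big(1-\frac{t'^2}{1+t'^2}\sin(q_2-t)\Big)>0 .
\]
On the curve $q_2=t(q_1)$ we have
\[
\nabla\psi_0=-\frac{t'e^{-t}}{1+t'^2}\,(1,t').
\]
So $\Gamma:=\{(q_1,t(q_1)):0<q_1\le1\}$ is a gradient line of $\psi_0$. It has infinite length and spirals towards the circle $\{q_1=0\}$.

Let $\zeta(q_1)\ge0$ be smooth and supported in $(2,4)$, with $\zeta(\pi)>0$. Put
\[
W_0:=\big(|\nabla\psi_0|^2+e^{-2t}(1-\cos(q_2-t))+\zeta\big)^{1/2}.
\]
Then $W_0>0$ for $q_1\neq0$. The formula for $\partial_2\psi_0$ shows that $W_0\ge ce^{-t}$. Every derivative of $\psi_0$ and of $W_0$ is bounded by $e^{-t}$ times a polynomial in $t$. So both functions extend smoothly by zero to $T$.

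For a small $\lambda>0$ put $\psi:=\lambda\psi_0$ and $W:=\lambda W_0$. Then $|\nabla\psi|\le W$ and $\psi\le CW$. The closed set $S:=\{|\nabla\psi|=W\}$ satisfies
\begin{equation}\label{contact}
\Gamma\subset S\subset\{q_1\ne0,\ q_2=t(q_1)\}\cup\{q_1=0\}.
\end{equation}
The function $\rho\mapsto\frac14\rho e^{-2\chi(\rho)}$ has positive derivative on $[0,\infty)$. So the equation
\begin{equation}\label{ell}
\tfrac14\,\ell\,e^{-2\chi(\ell)}=W
\end{equation}
defines a smooth function $\ell\ge0$ on $T$. It vanishes exactly on $\{q_1=0\}$, and its $C^2$ norm tends to zero with $\lambda$.

\subsection{The target}
For small $\epsilon>0$ put $l:=\ell+\epsilon$. Let $r$ be the radial coordinate of $\R^5$, and put
\[
\rho:=\sqrt{r^2+l^2},\qquad A:=\tfrac14r+\tfrac34\,l\arctan(r/l).
\]
On $T\times\R^5\times\RP^2$ consider the metrics
\[
\bar g:=g_T+dr^2+A^2g_{S^4}+\tfrac1{16}\rho^2g_{\RP^2},\qquad g_\epsilon:=e^{-2\chi(\rho)}\bar g .
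\]
They are smooth at $r=0$, because $A$ is odd in $r$ with $A_r(0)=1$.

\begin{lemma}\label{ricci}
If $\lambda$ is small, then $\Ric_{g_\epsilon}\ge-Cg_\epsilon$ on $\{r\le1\}$, with $C$ independent of $\epsilon$.
\end{lemma}
\begin{proof}
Put $\delta:=\|\nabla\ell\|_\infty+\|\nabla^2\ell\|_\infty$, and note that $\rho\le2$. Direct computation gives
\begin{gather*}
A_r=\tfrac14+\tfrac34\frac{l^2}{\rho^2},\qquad A_{rr}=-\tfrac32\frac{rl^2}{\rho^4},\qquad\rho_{rr}=\frac{l^2}{\rho^3},\\
\tfrac r4\le A\le r,\qquad rA_r\le A,\qquad0\le A_l\le\frac{5A}\rho .
\end{gather*}
Both $A$ and $\rho$ are homogeneous of degree one in $(r,l)$. For any such function $f$, the Hessian on the flat base with coordinates $(q,r)$ is
\[
\nabla^2f=f_{rr}\,\omega\otimes\omega+f_l\nabla^2l,\qquad\omega:=dr-(r/l)\,dl .
\]

The Ricci tensor of $\bar g$ is block diagonal. In the next three formulas, all derivatives are taken on the base. On the base it equals
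\[
-4\frac{\nabla^2A}A-2\frac{\nabla^2\rho}\rho=\Big(\frac{6r}A-2\Big)\frac{l^2}{\rho^4}\,\omega\otimes\omega-\Big(\frac{4A_l}A+\frac{2l}{\rho^2}\Big)\nabla^2l\ \ge\ -\frac{C\delta}\rho .
\]
On unit vectors tangent to $S^4$ it equals
\[
3\frac{1-|\nabla A|^2}{A^2}-\frac{\Delta A}A-2\frac{\langle\nabla A,\nabla\rho\rangle}{A\rho}\ \ge\ \frac{9/4-2-C\delta}{\rho^2}.
\]
Here we used $A_{rr}\le0$ and $1-A_r^2\ge1-A_r=\frac34r^2/\rho^2$. On unit vectors tangent to $\RP^2$ it equals
\[
\frac{16-|\nabla\rho|^2}{\rho^2}-\frac{\Delta\rho}\rho-4\frac{\langle\nabla A,\nabla\rho\rangle}{A\rho}\ \ge\ \frac{16-1-1-4-C\delta}{\rho^2}.
\]
So for small $\delta$ we have $\Ric_{\bar g}\ge-(C\delta/\rho)\,\bar g$.

Next consider the $\bar g$-Hessian of $\rho$. On the base it is at least $-\delta$. On $\RP^2$ it is non-negative. On $S^4$ it equals $\langle\nabla\rho,\nabla A\rangle/A\ge1/(4\rho)$. Hence $\Hess_{\bar g}\rho\ge-C\bar g$ and $\Delta_{\bar g}\rho\ge1/\rho-C$.

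Writing $\chi$ for $\chi(\rho)$, the conformal change formula in dimension $9$ gives
\begin{align*}
\Ric_{g_\epsilon}&=\Ric_{\bar g}+7(\Hess_{\bar g}\chi+d\chi\otimes d\chi)+(\Delta_{\bar g}\chi-7|d\chi|^2)\,\bar g\\
&\ge\Big(\frac{\chi'(\rho)-C\delta}\rho-C\Big)\bar g .
\end{align*}
Since $\chi'\ge1/9$ on $[0,2]$, the lemma follows.
\end{proof}

On $\{1\le r\le2\}$, use a fixed cut-off in $r$ to interpolate both $A$ and $\rho$ with the constant $1$, so that they equal $1$ near $r=2$. The inequality $\rho\ge l$ is preserved. For $1\le r\le2$ all coefficients are smooth in $l$ up to $l=0$, so the curvature there is uniformly bounded.

Doubling along $\{r=2\}$ gives metrics $g_\epsilon$ on $T\times S^5\times\RP^2$. They have uniform lower bounds on Ricci curvature and volume, and a uniform upper bound on diameter. Let $X$ be a Gromov-Hausdorff limit along a sequence $\epsilon\to0$.

The projections to $T$ are uniformly Lipschitz, so they converge to a map $q:X\to T$. The metrics converge smoothly on compact subsets of $\{q_1\ne0\}$. Hence the open set $X_+:=\{q_1\ne0\}\subset X$ is locally isometric to the smooth metric $g_0$ obtained by setting $l=\ell$. Let $P:X_+\to\RP^2$ be the projection, and regard $\psi$ as a function on $X$.

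\subsection{The minimizer}
\begin{proof}[Proof of Theorem \ref{example}]
\textit{Step 1: the map.} Fix a line $\RP^1\subset\RP^2$, with arclength parameter $\varphi\in\R/\pi\mathbb Z$. Let $\sigma\in[0,\infty)$ be the arclength along $\Gamma$. The tube $\Gamma\times\{r=0\}\times\RP^1\subset X_+$ has the metric
\[
e^{-2\chi(\ell)}\big(d\sigma^2+\tfrac1{16}\ell^2d\varphi^2\big).
\]
Since $\int d\sigma/\ell=\infty$, the tube has a conformal parametrization $u$ by $\overline D\setminus\{0\}$. Put $\gamma:=u|_{S^1}$, and let $\psi_*$ be the constant value of $\psi$ on $\gamma$. By \eqref{ell} and \eqref{contact},
\[
E(u)=2\,\mathrm{Area}(u)=2\pi\int_\Gamma W\,d\sigma=2\pi\int_\Gamma|\nabla\psi|\,d\sigma=2\pi\psi_* .
\]
A point has zero capacity, so $u\in W^{1,2}(D,X)$. As $z\to0$, the coordinate $q_2(u(z))$ runs around the circle infinitely often. Thus $u$ has no limit at $0$.

\textit{Step 2: a pointwise inequality.} Let $w\in W^{1,2}(D,X)$ have trace $\gamma$. On $w^{-1}(X_+)$ put
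\[
J:=\big|\partial_1(\psi\circ w)\,\partial_2(P\circ w)-\partial_2(\psi\circ w)\,\partial_1(P\circ w)\big| .
\]
With respect to $g_0$, we have $|d\psi|=e^{\chi(\rho)}|\nabla\psi|$, and $dP$ has operator norm $4e^{\chi(\rho)}/\rho$. Since $\rho\ge\ell$, equation \eqref{ell} shows that their product is at most $|\nabla\psi|/W$. Hence
\begin{equation}\label{calib}
J\le\frac{|\nabla\psi|}W\,|\partial_1w\wedge\partial_2w|\le\frac{|\nabla\psi|}W\,\frac{e(w)}2\le\frac{e(w)}2 .
\end{equation}

\textit{Step 3: the bound $\int J\ge\pi\psi_*$.} Identify the points of $\RP^2$ with the orthogonal projections of rank one in $\R^3$. The matrix-valued function $Z:=\psi P$, extended by zero, is Lipschitz on $X$, because $\psi\le C\ell$.

For a symmetric $3\times3$ matrix with eigenvalues $\lambda_1\ge\lambda_2\ge\lambda_3$, put
\[
\mu:=\sqrt{(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)} .
\]
This function is continuous. On $\{\mu>0\}$, both $\mu$ and the top eigenline $\Pi\in\RP^2$ are smooth. Moreover $\mu\circ Z=\psi$, and $\Pi\circ Z=P$ on $X_+$.

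Approximate $Z\circ w$ strongly in $W^{1,2}$ by uniformly bounded smooth matrix-valued maps $Z_j$ with boundary values $Z\circ\gamma$. Let $s\in(0,\psi_*)$ be a regular value of $\mu\circ Z_j$. Then $\{\mu\circ Z_j\ge s\}$ is a compact surface on which $\Pi\circ Z_j$ is defined. Its boundary consists of $S^1$ and the level set. The image of $S^1$ is non-zero in $H_1(\RP^2;\mathbb Z_2)$, so the same holds for some circle of the level set. The image of that circle has length at least $\pi$.

Let $J_j$ be defined like $J$, using $\mu\circ Z_j$ and $\Pi\circ Z_j$. For $f\in C_c((0,\psi_*))$ with $0\le f\le1$, the coarea formula gives
\[
\int_Df(\mu\circ Z_j)\,J_j\ge\pi\int_0^{\psi_*}f .
\]
The derivatives of $\mu$ and $\Pi$ are bounded on the compact set of matrices that contribute. So we may let $j\to\infty$, and then let $f$ increase to $1$. This proves $\int J\ge\pi\psi_*$. Together with \eqref{calib} it gives $E(w)\ge2\pi\psi_*=E(u)$, which proves (1).

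\textit{Step 4: the remaining assertions.} If $w$ is also a minimizer, then equality holds almost everywhere in \eqref{calib}. So at almost every point, either $e(w)=0$ or $q(w)\in S$. The function $\mathrm{dist}(q\circ w,S)$ therefore has zero gradient. It has zero trace, so it vanishes.

No path in the right-hand side of \eqref{contact} joins the spiral to the circle $\{q_1=0\}$. If $w$ were continuous on $\overline D$, it would therefore take all its values in $X_+$. Then $P\circ w$ would contract $\RP^1$ in $\RP^2$, which is impossible. This proves (2).

For (3), every seminorm $N$ on $\R^2\times\R^{m-2}$ satisfies $N(\xi,\xi')^2+N(\xi,-\xi')^2\ge2N(\xi,0)^2$. So the energy density of a competitor is at least that of its restriction to the two-dimensional slice, with equality for the product map. Almost every slice has trace $\gamma$, and (1) gives minimality. At the points of $\{0\}\times(0,1)^{m-2}$, the normalized energy at scale $r$ is at most $CE(u,\{|z|<r\})$, which tends to zero.
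\end{proof}

\begin{thebibliography}{CN15}\small
\bibitem[AMA]{AMA} P.-A. Absil, R. Mahony, B. Andrews, Convergence of the iterates of descent methods for analytic cost functions, SIAM J. Optim. 16 (2005).
\bibitem[Al]{Al} W. K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972).
\bibitem[An]{An} M. T. Anderson, Short geodesics and gravitational instantons, J. Differential Geom. 31 (1990).
\bibitem[BS]{BS} K. Bacher, K.-T. Sturm, Localization and tensorization properties of the curvature-dimension condition for metric measure spaces, J. Funct. Anal. 259 (2010).
\bibitem[BP]{BP} V. Berestovskii, C. Plaut, Uniform universal covers of uniform spaces, Topology Appl. 154 (2007).
\bibitem[BNS]{BNS} E. Bru\`e, A. Naber, D. Semola, Boundary regularity and stability for spaces with Ricci bounded below, Invent. Math. 228 (2022).
\bibitem[BPS]{BPS} E. Bru\`e, E. Pasqualetto, D. Semola, Rectifiability of RCD$(K,N)$ spaces via $\delta$-splitting maps, Ann. Fenn. Math. 46 (2021).
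\bibitem[CM]{CM} F. Cavalletti, A. Mondino, Optimal maps in essentially non-branching spaces, Commun. Contemp. Math. 19 (2017).
\bibitem[CC1]{CC} J. Cheeger, T. H. Colding, On the structure of spaces with Ricci curvature bounded below I, J. Differential Geom. 46 (1997).
\bibitem[CC3]{CC3} J. Cheeger, T. H. Colding, On the structure of spaces with Ricci curvature bounded below III, J. Differential Geom. 54 (2000).
\bibitem[CN13]{CN13} J. Cheeger, A. Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets, Invent. Math. 191 (2013).
\bibitem[CN15]{CN15} J. Cheeger, A. Naber, Regularity of Einstein manifolds and the codimension 4 conjecture, Ann. of Math. 182 (2015).
\bibitem[De]{De} Q. Deng, H\"older continuity of tangent cones and non-branching in RCD$(K,N)$ spaces, Geom. Topol. 29 (2025).
\bibitem[DG16]{DG16} G. De Philippis, N. Gigli, From volume cone to metric cone in the nonsmooth setting, Geom. Funct. Anal. 26 (2016).
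\bibitem[DG18]{DG18} G. De Philippis, N. Gigli, Non-collapsed spaces with Ricci curvature bounded from below, J. \'Ec. polytech. Math. 5 (2018).
\bibitem[Ge]{Ge} L. Gennaioli, Lipschitz continuity of harmonic maps between RCD$(K,N)$ spaces and CAT$(\kappa)$ spaces, arXiv:2607.27010.
\bibitem[Gi]{Gi} N. Gigli, On the regularity of harmonic maps from RCD$(K,N)$ to CAT$(0)$ spaces and related results, Ars Inven. Anal. (2023).
\bibitem[GRS]{GRS} N. Gigli, T. Rajala, K.-T. Sturm, Optimal maps and exponentiation on finite-dimensional spaces with Ricci curvature bounded from below, J. Geom. Anal. 26 (2016).
\bibitem[GT]{GT} N. Gigli, A. Tyulenev, Korevaar-Schoen's energy on strongly rectifiable spaces, Calc. Var. Partial Differential Equations 60 (2021).
\bibitem[Gr]{Gr} M. Gromov, Metric structures for Riemannian and non-Riemannian spaces, Birkh\"auser, 1999.
\bibitem[HL]{HL} R. Hardt, F.-H. Lin, Mappings minimizing the $L^p$ norm of the gradient, Comm. Pure Appl. Math. 40 (1987).
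\bibitem[HKST]{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, Sobolev spaces on metric measure spaces, Cambridge Univ. Press, 2015.
\bibitem[HS]{HS} S. Honda, Y. Sire, Sobolev mappings between RCD spaces and applications to harmonic maps: a heat kernel approach, arXiv preprint, 2021.
\bibitem[Ji]{Ji} R. Jiang, Cheeger-harmonic functions in metric measure spaces revisited, J. Funct. Anal. 266 (2014).
\bibitem[KM]{KM} V. Kapovitch, A. Mondino, On the topology and the boundary of $N$-dimensional RCD$(K,N)$ spaces, Geom. Topol. 25 (2021).
\bibitem[KS]{KS} N. Korevaar, R. Schoen, Sobolev spaces and harmonic maps for metric space targets, Comm. Anal. Geom. 1 (1993).
\bibitem[Lu]{Lu} S. Luckhaus, Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold, Indiana Univ. Math. J. 37 (1988).
\bibitem[LW]{LW} A. Lytchak, S. Wenger, Regularity of harmonic discs in spaces with quadratic isoperimetric inequality, Calc. Var. Partial Differential Equations 55 (2016).
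\bibitem[Me]{Me} X. Menguy, Noncollapsing examples with positive Ricci curvature and infinite topological type, Geom. Funct. Anal. 10 (2000).
\bibitem[MZ]{MZ} C. Mese, P. Zulkowski, The Plateau problem in Alexandrov spaces, J. Differential Geom. 85 (2010).
\bibitem[MS]{MS} A. Mondino, D. Semola, Lipschitz continuity and Bochner-Eells-Sampson inequality for harmonic maps from RCD$(K,N)$ spaces to CAT$(0)$ spaces, arXiv preprint, 2022.
\bibitem[Mo]{Mo} C. B. Morrey, The problem of Plateau on a Riemannian manifold, Ann. of Math. 49 (1948).
\bibitem[OA]{OA} OpenAI, Bi-Lipschitz coordinates at regular points of noncollapsed RCD spaces, preprint, September 2026, github.com/openai/math.
\bibitem[Ot]{Ot} Y. Otsu, On manifolds of positive Ricci curvature with large diameter, Math. Z. 206 (1991).
\bibitem[PW]{PW} J. Pan, G. Wei, Semi-local simple connectedness of non-collapsing Ricci limit spaces, J. Eur. Math. Soc. 24 (2022).
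\bibitem[SU]{SU} R. Schoen, K. Uhlenbeck, A regularity theory for harmonic maps, J. Differential Geom. 17 (1982).
\bibitem[SW]{SW} C. Sormani, G. Wei, Universal covers for Hausdorff limits of noncompact spaces, Trans. Amer. Math. Soc. 356 (2004).
\bibitem[Wa]{Wa} J. Wang, RCD$^*(K,N)$ spaces are semi-locally simply connected, J. Reine Angew. Math. 806 (2024).
\bibitem[WZ]{WZ} N. Wu, Z. Zhu, An upper bound for the smallest area of a minimal surface in manifolds of dimension four, arXiv:1702.07034.
\end{thebibliography}
\end{document}
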